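\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Exact relations between fidelity decay and parametric level correlations\\ for arbitrary spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The fidelity amplitude and the cross form-factor are known to obey a Ward identity when the level statistics are universal. We derive relations that hold exactly for every unperturbed spectrum and in every dimension. For a Gaussian unitary perturbation the relation is of second order and gives the fidelity as an explicit integral of the cross form-factor. It implies that the unitary Ward identity holds if and only if the cross form-factor is the universal one. In the same setting we find the largest fidelity revival that any Hamiltonian can show. Exact relations are also obtained for the orthogonal and symplectic classes, with any amount of time-reversal breaking in the perturbation, and for perturbations of rank one.
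\end{abstract}

\maketitle

How fast two nearly equal Hamiltonians drive a state apart is a basic question in quantum chaos and in the control of quantum devices. It is answered by the overlap of the two evolved states, the fidelity amplitude $f$ \cite{review}. This quantity involves eigenfunctions and is hard to measure. The correlations between the two spectra, whose Fourier transform is the cross form-factor $K$, involve eigenvalues only. One would therefore like to know when, and how, $K$ determines $f$.

In random matrix theory both quantities were computed by supersymmetry \cite{simons,stoeckmann}, and $f$ was found to revive at the Heisenberg time $t_H$. Building on identities in the energy domain \cite{taniguchi}, Kohler {\em et al.} \cite{kohler} obtained the Ward identity
\begin{equation}\label{ward}
\frac{\partial K}{\partial\lambda^2}=-\frac{4\pi^2t^2}{\beta}\,f
\end{equation}
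in the limit of large dimension. Here $\lambda$ is the perturbation strength in units of the mean level spacing, $t$ is time in units of $t_H$, and $\beta=1,2,4$ labels the Gaussian ensembles GOE, GUE and GSE. Their derivation discards a term by appeal to universality, which, as they point out, is not proved in general. Equation~(\ref{ward}) was later recovered semiclassically \cite{gutkin} and extended to perturbations that break time-reversal invariance \cite{kns}, again for chaotic spectra. For Poissonian spectra Kohler and Recher \cite{recher} found $f=K$ instead. Each of these results is asymptotic and is tied to one type of level statistics.

In this letter we remove the assumption on the spectrum. The main result, Eq.~(\ref{main}) with its solution (\ref{integral}), gives $f$ in terms of $K$ for a GUE perturbation of {\em any} Hamiltonian. Neither a spectral average nor a limit is needed. Equation~(\ref{tri}) is its counterpart for $\beta=1,4$, and Eq.~(\ref{rankone}) covers a non-Gaussian perturbation. For $\beta=2$ we also prove the optimal bound (\ref{bound}) on revivals and determine exactly when Eq.~(\ref{ward}) holds. The key step is to vary time at fixed $\lambda^2t$ rather than at fixed $\lambda$.

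Let $H$ be a fixed Hermitian $N\times N$ matrix with eigenvalues $h_j$, and let $H+V$ be the perturbed Hamiltonian. Angular brackets denote the average over $V$ alone. With $\tau=-it$ and $\Phi=\la\tr e^{\tau(H+V)}\ra$ we define, in the eigenbasis of $H$,
\begin{equation}\label{defs}
f_j=e^{-\tau h_j}\la e^{\tau(H+V)}\ra_{jj},\qquad
K_j=e^{-\tau h_j}\,\Phi .
\end{equation}
All ensembles of $V$ used below are invariant under the relevant unitary, orthogonal or symplectic group. The averaged propagator is therefore a function of $H$. An initial state with occupation probabilities $\mu_j$ has the mean fidelity amplitude $f=\sum_j\mu_jf_j$, and we put $K=\sum_j\mu_jK_j$. For $\mu_j=1/N$ these are, up to complex conjugation, the definitions of Refs.~\cite{kns,recher}. Reference~\cite{kohler} uses the pair $H\pm V/2$, which is equivalent under its universality assumption. All our statements refer to the pair $H$, $H+V$.

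Our differential relations are linear, with coefficients independent of $H$, $j$ and $N$. It suffices to prove them for $f_j$ and $K_j$. They then hold for $f$ and $K$, and for averages over any bounded ensemble of $H$. Let $\partial_j$ be the derivative with respect to the eigenvalue $h_j$, divided by its multiplicity. Cyclicity of the trace gives
\begin{equation}\label{source}
\partial_j\Phi=\tau e^{\tau h_j}f_j .
\end{equation}

We begin with the GUE, $\la V_{ij}V_{kl}\ra=s\,\delta_{il}\delta_{jk}$. Br\'ezin and Hikami \cite{brezin} showed that, for every $H$,
\begin{equation}\label{bh}
\Phi=\frac{1}{s\tau}\oint\frac{dE}{2\pi i}\,e^{\tau E}
\det\frac{E+s\tau/2-H}{E-s\tau/2-H},
\end{equation}
where the contour encloses all poles. We take $t>0$ and
\begin{equation}
g=st/2
\end{equation}
as independent variables. Derivatives and integrals over time are taken at fixed $g$. Whenever a mean level spacing is defined we set it equal to $2\pi$. Then $t_H=1$, $s=4\pi^2\lambda^2$ and $g=2\pi^2\lambda^2t$.

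At fixed $g$ the determinant in Eq.~(\ref{bh}) no longer depends on time. With $E=h_j+ip$ and $x_k=h_k-h_j$ it becomes
\begin{equation}\label{S}
S(p)=\prod_{k=1}^N\frac{p-g+ix_k}{p+g+ix_k}
=\frac{p-g}{p+g}\,B(p),
\end{equation}
where $B$ is the product over $k\ne j$. Both $S$ and $B$ are analytic and bounded by one for $\re p\ge0$, and have modulus one on the imaginary axis. At fixed $E$, the derivative $\partial_j$ multiplies the determinant by $2ig/(p^2-g^2)$. Equations (\ref{source}) and (\ref{bh}) thus give
\begin{align}
K_j&=\frac1{2g}\oint\frac{dp}{2\pi i}\,e^{pt}\,[1-S(p)],\label{Kj}\\
tf_j&=\oint\frac{dp}{2\pi i}\,e^{pt}\,\frac{S(p)}{p^2-g^2}.\label{fj}
\end{align}
In other words, the Laplace transforms of $K_j$ and $tf_j$ are $(1-S)/2g$ and $S/(p^2-g^2)=B/(p+g)^2$.

These expressions suggest a simple picture of the revival. The function $tf_j$ is the pulse $te^{-gt}$ after reflection from a lossless scatterer with amplitude $B$. The scatterer has a resonance at every other level, so its mean Wigner delay is $t_H$. Parseval's theorem gives $\int_0^\infty t^2|f_j|^2dt=1/(4g^3)$ for every $H$. The spectrum can delay the pulse but cannot absorb it.

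The height of a revival is limited as follows. We open the contour in Eq.~(\ref{fj}) onto the imaginary axis and complete a square, adapting Landau's device for bounded power series \cite{landau}:
\begin{equation}\label{square}
tf_j=\int_{-i\infty}^{i\infty}\frac{dp}{2\pi i}\,e^{pt}B(p)
\left(\frac{1-e^{-(p+g)t}}{p+g}\right)^{2}.
\end{equation}
The two added terms are analytic and $O(|p|^{-2})$ in the right half-plane, so they integrate to zero. The expression in parentheses is the Laplace transform of $e^{-gu}$ restricted to $0<u<t$. Taking moduli and using Parseval's theorem, we find $|tf_j|\le\int_0^te^{-2gu}du$. Hence, for every Hamiltonian, every dimension and every initial state,
\begin{equation}\label{bound}
|f|\le\big\|\la e^{-it(H+V)}\ra\big\|\le\frac{1-e^{-st^2}}{st^2}.
\end{equation}

This bound is optimal for all $s$ and $t$. Take the central state of the equidistant spectrum $x_k=2\pi k/t$, $|k|\le n$. As $n\to\infty$, the product formula for $\sinh$ gives
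\begin{equation}
B(p)\to\frac{(p+g)\sinh[(p-g)t/2]}{(p-g)\sinh[(p+g)t/2]} .
\end{equation}
The integrand in Eq.~(\ref{square}) then tends to the positive function $4e^{-gt}|\sinh[(p+g)t/2]/(p+g)|^2$. By dominated convergence, $f_j$ tends to the right-hand side of Eq.~(\ref{bound}). The largest possible revival at $t_H$ therefore falls off as $1/(4\pi^2\lambda^2)$. For a GUE spectrum it falls off as $\lambda^{-4}$ \cite{stoeckmann,kohler}. Revivals of equidistant spectra were studied earlier in linear response \cite{gps}.

We turn to the relation between $f$ and $K$. The operator $g^2-\partial_t^2$ cancels the denominator in Eq.~(\ref{fj}). Comparison with Eq.~(\ref{Kj}) proves that, for every $H$,
\begin{equation}\label{main}
\left(g^2-\frac{\partial^2}{\partial t^2}\right)\big[t\,f(t,g)\big]=2g\,K(t,g).
\end{equation}
Since $|f|\le1$, the function $tf$ vanishes at $t=0$ and grows at most linearly. No nonzero combination of $e^{\pm gt}$ does both. Thus $tf$ is given by the Green function of the half-line,
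\begin{equation}\label{integral}
f(t,g)=\frac1t\int_0^\infty\!\big[e^{-g|t-u|}-e^{-g(t+u)}\big]K(u,g)\,du .
\end{equation}
The fidelity amplitude is a fixed linear transform of the cross form-factor along the hyperbola $\lambda^2t=\mathrm{const}$. Because $|K|\le N$, Eq.~(\ref{integral}) may be averaged over any ensemble of $H$, bounded or not.

To compare with Eq.~(\ref{ward}) we pass to infinitely many levels. Consider an ensemble of level sequences $x_k$, measured from the reference level $j$, and denote its average by an overline. We write the level staircase as $x/2\pi+\delta n(x)$ and assume only that
\begin{equation}\label{density}
\overline{|\delta n(x)|}\le C(1+|x|)^\alpha\quad\text{for some }0\le\alpha<1 .
\end{equation}
This holds for Poissonian, Wigner--Dyson and equidistant spectra and for their superpositions. We keep the levels in $(-\Lambda,\Lambda]$ and let $\Lambda\to\infty$.

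The limit exists. Put $G(p)=\sum_k(p+ix_k)^{-1}$. Integration by parts and Eq.~(\ref{density}) show that, in the mean and locally uniformly for $\re p>0$,
\begin{equation}\label{G}
G(p)\to\frac12+i\int_{-\infty}^\infty\frac{\delta n(x)\,dx}{(p+ix)^2}.
\end{equation}
For $\re p>g$ we have $S=\exp[-\int_{-g}^gG(p+u)du]$ with $\re G\ge0$, so $\overline S$ converges there. Since $|S|\le1$, Vitali's theorem extends the convergence to $\re p>0$. We call the limit $\sigma(p,g)$. Dominated convergence on a vertical line in Eq.~(\ref{fj}) gives a pointwise limit $f$ of $\overline{f_j}$. Likewise $\overline{K_j}$ converges as a distribution in $t$.

Two properties of $\sigma$ are needed. First, the integral in Eq.~(\ref{G}) has mean modulus $O(p^{\alpha-1})$, so $\sigma\to e^{-g}$ as $p\to+\infty$. Second, $\sigma$ is locally Lipschitz in $g$. This follows from $\partial_gS=-2G(p+g)S-\partial_pS$ and Cauchy's estimate $|\partial_pS|\le1/\re p$.

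As usual we remove from $K$ the term proportional to $\delta(t)$, whose weight is $(1-e^{-g})/2g$. Denoting Laplace transforms by hats, we then have
\begin{equation}\label{laplace}
\widehat K=\frac{e^{-g}-\sigma}{2g},\qquad
\widehat{tf}=\frac{e^{-g}-2g\widehat K}{p^2-g^2}.
\end{equation}
Both vanish as $p\to+\infty$. For Poissonian levels, $\overline B=\exp[-(g/\pi)\int_{-\Lambda}^{\Lambda}dx/(p+g+ix)]\to e^{-g}$. This gives $f=K=e^{-g(1+t)}$, the unitary result of Ref.~\cite{recher}.

For $\beta=2$, Eq.~(\ref{ward}) states that the defect $\Delta=\partial_gK+tf$ vanishes for $t,g>0$. We read this in the sense of distributions. By Eq.~(\ref{laplace}),
\begin{equation}\label{defect}
(p^2-g^2)\widehat\Delta=\partial_g\big[(p^2-g^2)\widehat K\big]+e^{-g}.
\end{equation}
We take $p>0$ and integrate from $g=p$, where the bracket vanishes. For every ensemble obeying Eq.~(\ref{density}) this yields
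\begin{equation}\label{stability}
\widehat K(p,g)=\frac{e^{-g}-e^{-p}}{p^2-g^2}
+\int_p^g\frac{p^2-u^2}{p^2-g^2}\,\widehat\Delta(p,u)\,du .
\end{equation}
The first term is the transform of
\begin{equation}\label{K2}
K_2(t,g)=\frac{e^{-g|t-1|}-e^{-g(t+1)}}{2g},
\end{equation}
which is the GUE cross form-factor of Refs.~\cite{simons,kohler}.

Suppose that Eq.~(\ref{ward}) holds. After smearing with a test function of $g$, the defect is supported at $t=0$, so its transform is a polynomial in $p$. This polynomial vanishes as $p\to+\infty$ and is therefore zero. Equation~(\ref{stability}) gives $K=K_2$. Conversely, if $K=K_2$ for $t>0$, the same argument gives $\widehat K=\widehat K_2$, and Eq.~(\ref{defect}) gives $\Delta=0$. We have proved: {\em under the sole condition (\ref{density}), the unitary Ward identity holds for all $t,\lambda>0$ if and only if $K=K_2$.} The statement is stable. The weight in Eq.~(\ref{stability}) lies between zero and one, so $|\widehat K-\widehat K_2|$ is at most the integral of $|\widehat\Delta|$ between $p$ and $g$.

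The Ward identity even fixes the pair correlations of the unperturbed levels. Letting $g\to0$ in $\widehat K=\widehat K_2$, with $|1-e^{-z}|\le|z|$ for $\re z\ge0$ to control the average, we obtain $\overline{G(p)}=\frac12+(1-e^{-p})/p^2$. The real part at $p=0^+-ix$ is $\pi$ times the mean density of levels at $x$. For $x\neq0$ this density is
\begin{equation}
\frac1{2\pi}\left[1-\frac{\sin^2(x/2)}{(x/2)^2}\right],
\end{equation}
the sine-kernel law. Universality of two-level statistics is thus necessary for Eq.~(\ref{ward}). In a related spirit, Bourgade and Huang \cite{bourgade} characterize the whole level process by the hierarchy of loop equations. Here one relation between two observables fixes the two-level statistics.

We now treat the orthogonal and symplectic classes. Let $H$ commute with an antiunitary operator $T$, with $T^2=\epsilon=\pm1$, and put $\widetilde A=TA^\dagger T^{-1}$. Traces and determinants count both Kramers partners. We take $V$ from the Pandey--Mehta crossover \cite{pandey}, the centered Gaussian ensemble with
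\begin{equation}\label{cov}
\la\tr AV\,\tr A'V\ra=s\tr AA'+c\tr A\widetilde{A'},\quad|c|\le s .
\end{equation}
For $c=s$ this is the GOE ($\epsilon=1$) or the GSE ($\epsilon=-1$), and for $c=0$ it is the GUE. The combinations $s\pm c$ are proportional to the parameters $\lambda_\parallel^2$ and $\lambda_\perp^2$ of Ref.~\cite{kns}. The average $\Phi$ is entire in $\tau H$, $s\tau^2$ and $c\tau^2$, hence in $t$, $g$ and $c$.

We first need a substitute for Eq.~(\ref{bh}). With auxiliary variables $a$ and $\rho$, define
\begin{equation}\label{F}
F=\left[\det\frac{E+a/2-H}{\sqrt{(E-a/2-H)^2-\rho}}\right]^\epsilon .
\end{equation}
We regard $F$ as a series in $1/E$ that starts with one. Its coefficients are polynomials in $a$, $\rho$ and $H$. Put $W=a^2-\rho$ and $\mathcal D=\partial_E+2a\partial_\rho$. Differentiation gives $\mathcal DF=WY$, where
\begin{equation}\label{Y}
Y=\epsilon F\tr\frac1{[(E-a/2-H)^2-\rho]\,(E+a/2-H)} .
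\end{equation}
For any such series $X=\sum_nX_nE^{-n-1}$, let $\{X\}$ be the formal power series $\sum_{n\ge0}X_n\tau^n/n!$ with each $\rho^m$ replaced by $m!\,(2b)^m$. Subscripts $E,a,\rho$ denote derivatives, and $X^0$ is the value at $\rho=0$. One checks on monomials that
\begin{gather}
\{EX\}=\partial_\tau\{X\},\qquad\{X_E\}=-\tau\{X\},\nonumber\\
\{X\}=\{X^0\}+2b\{X_\rho\},\label{rules}\\
\{\rho X\}=2b\,\partial_b\big(b\{X\}\big),\quad
\partial_b\{X\}=2\{(\rho X_\rho)_\rho\}.\nonumber
\end{gather}
We claim that, for $a=\epsilon s\tau$ and $b=\epsilon c$,
\begin{equation}\label{U}
\epsilon\Phi=\{U\},\qquad U=\frac{F^0-1}{a}+\frac12\int_0^\rho Y\,d\rho .
\end{equation}
A similar splitting into a unitary part and a correction is known from supermatrix integrals at $c=s$ \cite{groenqvist,recher}.

For $c=0$, Eq.~(\ref{U}) is Eq.~(\ref{bh}). Increasing $s$ and $c$ by the same amount adds an independent $T$-invariant Gaussian matrix to $H$. Hence $(\partial_s+\partial_c)\Phi=L\Phi$, where $L=\frac12\la(V\cdot\nabla_H)^2\ra$ is evaluated with $s=c=1$. Each order in $\tau$ is a polynomial in $s-c$, $c$ and $H$, so this equation determines $\Phi$ recursively in powers of $c$. By Eq.~(\ref{rules}), the claim follows once we show that
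\begin{equation}\label{intertwine}
\epsilon LU=-U_{Ea}+2(\rho U_\rho)_\rho .
\end{equation}

As in duality formulas for characteristic polynomials \cite{desrosiers}, we transfer $L$ to the spectral arguments. Write $F=\prod_{i=1}^3\det(z_i-H)^{q_i}$, with $z_{1,2}=E-a/2\pm\sqrt\rho$, $z_3=E+a/2$, $q_{1,2}=-\epsilon/2$ and $q_3=\epsilon$. Let $R_i=(z_i-H)^{-1}$. For $s=c=1$, Eq.~(\ref{cov}) implies $\la\tr(R_iV)^2\ra=(\tr R_i)^2+\epsilon\tr R_i^2$. Expanding $F$ to second order in $V$ gives
\begin{equation*}
\frac{LF}F=\sum_{i,k}q_iq_k\tr R_iR_k
-\sum_i\frac{q_i}2\big[(\tr R_i)^2+\epsilon\tr R_i^2\big].
\end{equation*}
Each exponent obeys $2q_i^2-\epsilon q_i=1$. Together with $R_iR_k=(R_k-R_i)/(z_i-z_k)$, this yields
\begin{equation*}
LF=\Big[-\sum_i\frac{\partial_{z_i}^2}{2q_i}
+2\sum_{i<k}\frac{q_i\partial_{z_k}-q_k\partial_{z_i}}{z_i-z_k}\Big]F .
\end{equation*}
In the variables $E,a,\rho$ the bracket equals $\epsilon$ times $-\partial_E\partial_a+2\partial_\rho\rho\,\partial_\rho+W^{-1}(2a\partial_E+4\rho\partial_\rho)$. Therefore
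\begin{equation}\label{LF}
\epsilon LF=\mathcal AF+2aY,\quad
\mathcal A=-\partial_E\partial_a+2\rho\partial_\rho^2-2\partial_\rho .
\end{equation}

At $\rho=0$ the left-hand side of Eq.~(\ref{intertwine}) is now $(-F_{Ea}-2F_\rho+2aY)/a$. The right-hand side is $-F_{Ea}/a+F_E/a^2+Y$. They agree because $a^2Y=F_E+2aF_\rho$ there. Next, $L$ commutes with $\mathcal D$ and $W$, and $[\mathcal D,\mathcal A]=2\partial_\rho\mathcal D$. Applying $\mathcal D$ to Eq.~(\ref{LF}) gives
\begin{align*}
\epsilon W\,LY&=(-\partial_E\partial_a+2\rho\partial_\rho^2)(WY)+2a\mathcal DY\\
&=W\,(-Y_{Ea}+2\rho Y_{\rho\rho}+4Y_\rho).
\end{align*}
This is $2W$ times the $\rho$ derivative of Eq.~(\ref{intertwine}). Equations (\ref{intertwine}) and (\ref{U}) are proved.

We now hold $a=-2i\epsilon g$ fixed. By Eq.~(\ref{rules}), $\epsilon\Phi=\{F^0\}/a+b\{Y\}$, and the first term does not depend on $b$. Using the rules again,
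\begin{align}
(a^2-2b^2\partial_b)\,\epsilon\Phi&=a\{F^0\}+b\{\mathcal DF\}\nonumber\\
&=(a-b\tau)\{F\}.\label{divisible}
\end{align}
In the physical variables this reads $Q\Phi=ic\{F\}/2$, with
\begin{equation}\label{Q}
Q=\frac{c}{2g-ct}\left(2g^2+\epsilon c^2\frac{\partial}{\partial c}\right).
\end{equation}
The left-hand side of Eq.~(\ref{divisible}) is entire, and its Taylor series vanishes at $a=b\tau$. Thus $Q\Phi$ and $Q\partial_j\Phi$ are entire as well. In particular they have no pole at $2g=ct$, which is the GOE or GSE point $c=s$.

Finally, with $y=E-a/2-h_j$, Eq.~(\ref{F}) gives
\begin{equation}\label{algebraic}
(y+a)(y^2-\rho)\,\partial_jF=\epsilon\,(ay+\rho)\,F .
\end{equation}
We apply the map $X\mapsto ic\,e^{-\tau h_j}\{X\}/2$ to both sides. It sends $F$ to $QK_j$ and, by Eq.~(\ref{source}), $\partial_jF$ to $Q(-itf_j)$. By Eq.~(\ref{rules}) it turns $y$ into $i(\partial_t+\epsilon g)$ and $\rho$ into $2\epsilon c^2\partial_c$. For every time-reversal invariant $H$ and all $|c|\le s$ we conclude that
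\begin{multline}\label{tri}
(\epsilon g-\partial_t)\big[(\partial_t+\epsilon g)^2+2\epsilon c^2\partial_c\big]\,Q\,(tf)\\
=2\big[g(\partial_t+\epsilon g)+c^2\partial_c\big]\,Q\,K .
\end{multline}

Again $K$ determines $f$. Second-order perturbation theory gives $tf=t-Ngt^2+O(t^3)$ at fixed $g$ and $c$, and $N$ is the value of $K$ at $t=0$. The difference of two analytic solutions with these initial data is $O(t^3)$. If it were nonzero, its lowest nonvanishing Taylor coefficient in $c$ would be annihilated by $(\epsilon g-\partial_t)(\partial_t+\epsilon g)^2$. A solution of this third-order equation that is $O(t^3)$ vanishes, which is a contradiction.

To leading order in $c$, Eq.~(\ref{tri}) is $\partial_t+\epsilon g$ applied to Eq.~(\ref{main}). It can also be checked by substitution in the two smallest cases. A single level with $\epsilon=1$ has $f=K=e^{-gt-ct^2/2}$. A single Kramers doublet has $K=2f=(2-2gt+ct^2)e^{-gt}$.

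The derivation in Ref.~\cite{kohler} needs a Gaussian $V$ to close at finite order. The present method also applies to a local perturbation (see Ref.~\cite{marchetti} for the universal regime of such perturbations). Let $V=\xi\xi^\dagger/\nu$, where $\nu>0$ and $\xi$ has independent standard complex Gaussian entries. By continuity we may take the $h_k$ distinct. The perturbation lowers the number of levels below $E$ by zero or one. The sign of $\det(E-H-V)/\det(E-H)$ shows that the second case occurs exactly when $\sum_k|\xi_k|^2/(E-h_k)>\nu$. The $|\xi_k|^2$ are exponentially distributed, and partial fractions of their joint generating function give the probability of this event,
\begin{equation*}
P(E)=\sum_{h_l<E}e^{-\nu(E-h_l)}\prod_{k\ne l}\frac{E-h_k}{h_l-h_k}.
\end{equation*}
We have $\Phi=\tr e^{\tau H}+\tau\int e^{\tau E}P(E)\,dE$. Putting $E=h_l+a$ in the $l$th term and recognizing a sum of residues, we find
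\begin{multline}
\Phi=\tr e^{\tau H}\\
+\tau\int_0^\infty\frac{da}a\,e^{-\nu a}\oint\frac{dE}{2\pi i}\,e^{\tau E}\det\frac{E-H}{E-a-H}.
\end{multline}
Here $\partial_j$ multiplies the determinant by $a/[w(w-a)]$, with $w=E-h_j$. After multiplication by $e^{-\tau h_j}/\tau$, the factors $w$ and $-a$ act on the integral as $\partial_\tau$ and $\partial_\nu$. Equation~(\ref{source}) then gives $\tau\partial_\tau(\partial_\tau+\partial_\nu)f_j=-\partial_\nu K_j$. With $t$ and $\nu$ as independent variables, every $H$ thus obeys
\begin{equation}\label{rankone}
\frac{\partial K}{\partial\nu}=-t\,\frac{\partial}{\partial t}
\left(\frac{\partial}{\partial\nu}+i\frac{\partial}{\partial t}\right)f .
\end{equation}

In conclusion, the link between fidelity decay and parametric level correlations does not rest on universality. Equations (\ref{main}), (\ref{tri}) and (\ref{rankone}) hold for each Hamiltonian and each eigenstate separately. They apply equally to regular, mixed and chaotic spectra, to spectral edges and to systems with few levels. In the unitary case, universality adds the second relation (\ref{ward}), and the two together admit only the random matrix solution. The defect $\Delta$ is therefore a quantitative test of universality.

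Some questions remain open. We have proved the bound (\ref{bound}) and the converse of Eq.~(\ref{ward}) only for GUE perturbations. Equation~(\ref{tri}) holds at the GOE and GSE points, but it contains derivatives with respect to the time-reversal breaking there. We do not know whether a relation valid for all $H$ exists without them.

\end{document}
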